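\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb}

\title{Tensor charges of light baryons to all orders\\ in the light-cone Fock expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\uM}{\mathcal{M}}
\newcommand{\uN}{\mathcal{N}}
\newcommand{\uF}{\mathcal{F}}
\newcommand{\uP}{\mathcal{P}}
\newcommand{\uQ}{\mathcal{Q}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\uq}{\mathbf{q}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uf}{\mathbf{f}}
\newcommand{\uX}{\mathbf{X}}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}[t]{15cm}
\small
We obtain the octet, decuplet and antidecuplet tensor charges of the light-cone
Chiral-Quark Soliton Model for an arbitrary number of quark-antiquark pairs, in the
usual approximation of direct diagrams. They were known for at most one pair. The
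$SU(3)$ projection reduces to a Gaussian average and is done in closed form. The Fock
series converges, and we sum it into a contour integral. The formula reproduces the known
$3Q$ and $5Q$ coefficients and contains a recoil term omitted so far, which we bound in the
$5Q$ sector. The $7Q$ sector is given explicitly. Without the recoil term it leads to
$\delta u=1.164$, $\delta d=-0.316$, $\delta s=-0.012$ for the proton and
$\delta s=-0.006$ for the $\Theta^+$, at $Q_0^2=0.36$ GeV$^2$.
\end{minipage}
\end{center}

\section{Introduction}

The tensor charge $\delta q$ is the first moment of the transversity distribution of quarks
minus that of antiquarks \cite{Ralston}. For the nucleon it is now computed to a few percent in
lattice QCD \cite{ETMC}. Light-cone wave functions answer a different question, namely how
the charge is shared among the Fock components of the baryon. In practice the Fock
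expansion is cut very early. Recent calculations keep three quarks \cite{LiuZahed}, or three
quarks and one gluon \cite{BLFQ}.

The Chiral-Quark Soliton Model ($\chi$QSM) provides all Fock components at once, as shown by
Petrov and Polyakov \cite{PetPol} and by Diakonov and Petrov \cite{DiaPet}. The obstacle is
the projection on the baryon quantum numbers, which has been done one sector at a time by
computer algebra. In this way Lorc\'e obtained the tensor charges up to the five-quark ($5Q$)
sector \cite{Tensor}, with $\delta u=1.172$, $\delta d=-0.315$, $\delta s=-0.011$ for the
proton. He carried the vector and axial charges to $7Q$ for the octet and antidecuplet, while
the decuplet stayed at $5Q$ \cite{SevenQ}. His thesis \cite{Thesis} also collects tools for
higher sectors. The instant form of the model includes the whole sea, but treats the rotation as
slow \cite{Ledwig,Ghim}. We know of no calculation of the tensor charges that combines the exact
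$SU(3)$ projection with an unlimited number of pairs.

Here we give such a calculation. We keep the wave function, the flavor symmetry and the
restriction to direct diagrams of \cite{Tensor}, and remove the truncation. Sections
\ref{S2}--\ref{S4} describe the wave function, the charges and the spin rotation of the struck
quark. The group integrals are solved in Section \ref{S5} and the Fock series is summed in
Section \ref{S6}. Equations (\ref{Fp})--(\ref{FT}) and (\ref{Sum}) are the main result.
Section \ref{S7} contains explicit coefficients, checks and numerical values.

\section{$\chi$QSM on the Light Cone}\label{S2}

In the infinite momentum frame the unrotated soliton is the state \cite{PetPol,DiaPet}
\begin{equation}\label{State}
|\psi\rangle=\prod_{\rm color=1}^{3}\int(\ud\up)F(\up)a^\dag(\up)\,
\exp\left(\int(\ud\up)(\ud\up')\,a^\dag(\up)W(\up,\up')b^\dag(\up')\right)|\Omega_0\rangle ,
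\end{equation}
restricted to total momentum fraction one and zero total transverse momentum. The isospin indices
of $F$ and $W$ take the values $1,2$ only.

\subsection{Valence wave function}

Let $h$ and $j$ be the upper and lower components of the valence level, $\uM$ the soliton mass, $z$
the momentum fraction and $p_z=z\uM-E_{\rm lev}$. Up to a constant, $F$ is the spin matrix
\begin{equation}\label{Val}
h+(p_z+i\up_\perp\times\sigma_\perp)\frac{j}{|\up|}
=\sqrt{\rho}\;e^{i\theta\,(\hat{\mathbf z}\times\hat\up_\perp)\cdot\sigma/2}
\end{equation}
applied to the spin-isospin state $\chi^{i\sigma}=\epsilon^{i\sigma}/\sqrt2$. Here
\begin{equation}
\rho=h^2+2hj\frac{p_z}{|\up|}+j^2,\qquad
\tan\frac\theta2=\frac{|\up_\perp|\,j}{|\up|h+p_zj}.
\end{equation}

\subsection{Pair wave function}

A pair has total momentum $\uq$, with $q_z$ equal to $\uM$ times its momentum fraction, and
internal variables $y$ and $\uQ_\perp$. With $M$ the quark mass,
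\begin{equation}\label{Pair}
W=\frac{M\uM}{2\pi}\,
\frac{\hat\Sigma(\uq)\,[M(2y-1)\sigma_3+\uQ_\perp\cdot\sigma_\perp]
+i\hat\Pi(\uq)\,[-M+i\uQ_\perp\times\sigma_\perp]}{\uQ_\perp^2+M^2+y(1-y)\uq^2}.
\end{equation}
The isospin matrices $\hat\Sigma=\Sigma(|\uq|)\mathbf 1$ and $\hat\Pi=i\Pi(|\uq|)\,\un\cdot\tau$,
with $\un=\uq/|\uq|$, are the Fourier transforms of $\cos P-1$ and
$\hat{\mathbf x}\cdot\tau\sin P$. The profile is $P=2\arctan(r_0^2/\mathbf x^2)$.

The two spin matrices in (\ref{Pair}) are orthogonal. A spectator pair is therefore either scalar
($J=\sigma$) or pseudoscalar ($J=\pi$), with weight
\begin{equation}
\ud\mu_J=\frac{M^2}{2\pi}\,q_z\,G_J(\uq)\frac{\ud^3\uq}{(2\pi)^3},\qquad q_z>0 .
\end{equation}
The $G_J$ are the Pauli-Villars regularized functions $G_{\sigma\sigma}$, $G_{\pi\pi}$ of
\cite{Tensor}. After the $\uQ_\perp$ integration they read
\begin{equation}\label{Pos}
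\frac{G_\pi}{\Pi^2},\ \frac{G_\sigma}{\Sigma^2}
=\frac1{4\pi}\int_0^1\ud y\int_{M^2}^{M_{\rm PV}^2}\ud m^2\,
\frac{m^2+(1-b_J)\,y(1-y)\uq^2}{[m^2+y(1-y)\uq^2]^2},
\qquad b_\pi=1,\quad b_\sigma=(2y-1)^2 .
\end{equation}
The right-hand side is positive and bounded. From now on $\int\ud\mu$ includes the sum over $J$.
The total weight $\kappa=\int\ud\mu$ is finite, because the two fields and their gradients are
square integrable.

\subsection{Rotational wave function}

A baryon $B$ in a representation $D$ of dimension $d_B$ is
\begin{equation}
|\Psi\rangle=\sqrt{d_B}\int\ud R\;D_{BK}(R)^*\,\hat R\,|\psi\rangle ,
\end{equation}
where $\hat R$ is a flavor rotation. The state $K$ has hypercharge one and isospin equal to the
baryon spin. Its isospin points opposite to the baryon polarization $\ue$. We treat $p$,
$\Delta^{++}$ and $\Theta^+$; the other members of each multiplet follow from $SU(3)$ \cite{SevenQ}.

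\section{Tensor charge and Soffer's Inequality}\label{S3}

On a quark line the tensor charge acts as $\hat T_q=E_q\sigma_x$, where $E_q$ projects on the flavor
$q$. We write $\uN=\langle\Psi|\Psi\rangle$ and $T_q=\langle\Psi|\hat T_q|\Psi\rangle$. For spin
$1/2$ one takes $\ue=\hat{\mathbf x}$, and $\delta q=T_q/\uN$.

For spin $3/2$ there are two helicity-flip amplitudes,
$T_{q,3/2}=\sqrt3\langle\frac32|\hat T_q|\frac12\rangle$ and
$T_{q,1/2}=\frac12\langle\frac12|\hat T_q|-\frac12\rangle$. The helicity states have different
norms in this model, so the charges are
\begin{equation}\label{DeltaDef}
\delta q_{3/2}=\frac{T_{q,3/2}}{\sqrt{\uN_{3/2}\,\uN_{1/2}}},\qquad
\delta q_{1/2}=\frac{T_{q,1/2}}{\uN_{1/2}} .
\end{equation}
All four quantities can be read off from the state fully polarized along
$\ue=(\sin\vartheta,0,\cos\vartheta)$. Expanding it in helicity states gives
\begin{equation}\label{Theta}
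\uN=\uN_{3/2}+\tfrac34(\uN_{1/2}-\uN_{3/2})\sin^2\vartheta,\qquad
T_q=T_{q,3/2}\sin\vartheta+\tfrac12(3T_{q,1/2}-T_{q,3/2})\sin^3\vartheta .
\end{equation}

In a direct diagram each pair of the initial state is contracted as a whole with a pair of the final
state. As observed in \cite{Tensor}, the pairs then carry no transversity. Indeed
$\sigma_3W(\uQ_\perp)\sigma_3=W(-\uQ_\perp)$ and $\sigma_3\sigma_x\sigma_3=-\sigma_x$, so a pair loop with
one insertion of $\sigma_x$ is odd in $\uQ_\perp$. In every sector only the valence lines are struck.

By (\ref{Pos}), the direct diagrams define a positive scalar product. For spin $1/2$, $\delta q$ is the
overlap of the vectors $a_{q+}|\Psi_+\rangle$ and $a_{q-}|\Psi_-\rangle$, obtained by removing a
valence-level quark from normalized helicity states. Each has squared norm
$(N_q^{\rm val}+\Delta q^{\rm val})/2$. Soffer's inequality \cite{Soffer},
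\begin{equation}
N_q^{\rm val}+\Delta q^{\rm val}\geq2|\delta q| ,
\end{equation}
thus holds to all orders, also for the hidden flavors for which \cite{Tensor} reports a violation. Note
that $N_q^{\rm val}$ counts the quarks of flavor $q$ on the valence level. It is not the net vector charge,
which vanishes for a hidden flavor.

\section{Melosh rotation}\label{S4}

The matrix (\ref{Val}) is a rotation of the Melosh type \cite{Schmidt,LPV}. It cancels on a spectator
line. On the struck line it turns $\sigma_x$ into $\uf\cdot\sigma$, with the unit vector
\begin{equation}\label{f}
\uf=\cos^2\frac\theta2\;\hat{\mathbf x}-\sin^2\frac\theta2\,(\cos2\varphi,\sin2\varphi,0)
-\sin\theta\cos\varphi\;\hat{\mathbf z},
\end{equation}
where $\varphi$ is the azimuth of $\up_\perp$. The first term gives the factor
$\rho\cos^2(\theta/2)=(h+jp_z/|\up|)^2$ used in \cite{Tensor}.

The last two terms average to zero in the $3Q$ sector. In higher sectors the valence quarks recoil
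against the pairs, so $\varphi$ is correlated with the directions $\un$, and no symmetry removes these
terms. We call their contribution the \emph{recoil term}. Our general formulas keep the full
vector $\uf$.

\section{Currents, charges and matrix elements}\label{S5}

\subsection{Reduction to the relative rotation}

As in the projection of $SU(2)$ hedgehog coherent states \cite{Proj}, we write the rotations of the bra
and the ket as $R$ and $RU$, and integrate over $R$ first. The norm then involves
$\bar D=D_{KK}(U)^*$, and the charge involves the flavor matrix
\begin{equation}\label{Lambda}
\Lambda_q=d_B\int\ud R\;D_{BK}(R)\,D_{BK}(RU)^*\,R^\dag E_qR,\qquad \sum_q\Lambda_q=\bar D .
\end{equation}

Let $A=a_0+i\mathbf a\cdot\tau$ be the upper $2\times2$ block of $U$. This defines a complex Euclidean
four-vector $a$, with conjugate $\bar a$. Put $w=U_{33}$ and $\tilde A=\bar a_0+i\bar{\mathbf a}\cdot\tau$.
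Since $U$ is unitary and its cofactor matrix is $U^*$,
\begin{equation}\label{Unit}
w=\bar a\cdot\bar a,\qquad 2\,\bar a\cdot a=1+|w|^2,\qquad
\mathcal B_{ij}\equiv U_{i3}U_{3j}=(wA-\tilde A)_{ij}.
\end{equation}

A valence spectator gives $\chi^\dag A\chi=a_0$. A pair with isospin matrix $X=\mathbf 1$ or
$\un\cdot\tau$ gives $3\times2\times\tr(XAXA^\dag)\,\ud\mu$ from color, spin and flavor. This equals
$12\,(\bar aNa)\,\ud\mu$, where
\begin{equation}
N=\begin{pmatrix}1&0\\0&r\end{pmatrix},\qquad
r=\mathbf 1_3\ \ (J=\sigma),\qquad r=2\un\un^T-\mathbf 1_3\ \ (J=\pi).
\end{equation}
The struck line gives $-\frac12\tr[\uf\cdot\tau\,\Lambda_qU]$, with the trace taken on the upper block.
The charges will come out odd in $\ue$ and the norms even, so we drop this minus sign and take the isospin
of $K$ along $+\ue$. For $n$ pairs we need
\begin{equation}\label{I}
I=\int\ud U\;\bar D\,a_0^3\prod_{i=1}^n\bar aN_ia,\qquad
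I_q(\uf)=\int\ud U\;\Gamma_q\,a_0^2\prod_{i=1}^n\bar aN_ia,\qquad
\Gamma_q=\tfrac32\,\tr[\uf\cdot\tau\,\Lambda_qU].
\end{equation}
Below, $a_e=\mathbf a\cdot\ue$, and $\simeq$ means that we omit terms which make the integrand odd
under $(a_0,\bar a_0)\to-(a_0,\bar a_0)$. They vanish by the rule of Section \ref{Wick}.

\paragraph{Octet.} The states are traceless matrices. One has $K=ke_3^\dag$, where $e_3$ is the third basis
vector and $kk^\dag=(1+\ue\cdot\tau)/2$. With $K'=UKU^\dag$, covariance requires
$\Lambda_q=\alpha KK'^\dag+\beta K'^\dag K+\gamma\,\tr K'^\dag K$.
Take the trace of (\ref{Lambda}). Then sum $\tr(\Lambda_qK'K^\dag)$ and $\tr(\Lambda_qK^\dag K')$ with $K$
and $K'$ running independently over an orthonormal basis. For the proton this gives
\begin{equation}
\alpha+\beta+3\gamma=1,\qquad \tfrac13(8\alpha-\beta)+\gamma=\delta_{qu},\qquad
\tfrac13(8\beta-\alpha)+\gamma=\delta_{qs}.
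\end{equation}
Hence $15(\alpha,\beta,\gamma)=(4,-1,4),\ (-3,-3,7),\ (-1,4,4)$ for $u,d,s$. The upper blocks of
$KK'^\dag U$ and $K'^\dag KU$ are $w\,kk^\dag$ and $(k^\dag A^\dag k)\mathcal B$, so
\begin{equation}\label{Gp}
\bar D=w(\bar a_0-i\bar a_e),\qquad
\Gamma_q\simeq\tfrac32\alpha\,w\,\ue\cdot\uf+3(\beta+\gamma)\,w\,\bar a_ea_f-3\beta\,\bar a_e\bar a_f .
\end{equation}

\paragraph{Decuplet.} Here $K=k^{\otimes3}$. For a uniformly distributed unit vector $u\in\mathbb C^3$, the mean
of $(uu^\dag)^{\otimes4}$ is the sum of the 24 permutations divided by 360. It follows that
$\Lambda_q=\alpha\varrho+\gamma\bar D$, where $\varrho$ is $|K\rangle\langle UK|$ traced over two
factors. One finds $(\alpha,\gamma)=(\frac12,\frac16)$ for $u$. The sum rule in (\ref{Lambda}) then gives
$(-\frac14,\frac5{12})$ for $d$ and $s$. Since $\varrho U=(k^\dag A^\dag k)^2kk^\dag$,
\begin{equation}\label{GD}
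\bar D=(\bar a_0-i\bar a_e)^3,\qquad
\Gamma_q=\tfrac32\alpha\,(\bar a_0-i\bar a_e)^2\,\ue\cdot\uf+3i\gamma\,\bar D\,a_f .
\end{equation}

\paragraph{Antidecuplet.} The same formula holds, with $(\frac12,\frac16)$ for $s$ and
$(-\frac14,\frac5{12})$ for $u,d$. Now $\varrho$ is the partial trace of
$|U\bar K\rangle\langle\bar K|$, where $\bar K$ is the normalized symmetrization of
$e_3\otimes e_3\otimes k$ and $kk^\dag=(1-\ue\cdot\tau)/2$. Thus $\bar D=k^\dag(3w^2A-2w\tilde A)k$, and on the upper block
\begin{equation}
3\varrho U=w^2Akk^\dag A+2w\,(Akk^\dag\mathcal B+\mathcal Bkk^\dag A)+2\,[k^\dag(wA+\mathcal B)k]\,\mathcal B .
\end{equation}
For matrices $X,Y$ built from four-vectors $x,y$ in the same way as $A$, one has
$\frac12\tr[\uf\cdot\tau\,X\,\ue\cdot\tau\,Y]\simeq x\cdot y\;\ue\cdot\uf-x_ey_f-x_fy_e$. With (\ref{Unit}) this gives
\begin{align}
\Gamma_q\simeq{}&\alpha\left[9w^2a_ea_f-6wa_e\bar a_f-4w\bar a_ea_f+2\bar a_e\bar a_f
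+\left(w-\tfrac32w^2\,a\cdot a\right)\ue\cdot\uf\right]\nonumber\\
&+3\gamma\,(3w^2a_e-2w\bar a_e)\,a_f .\label{GT}
\end{align}

\subsection{A Wick rule for the group integral}\label{Wick}

Let $\uP$ be a homogeneous polynomial of degree $L+m$ in $a$ and $L-m$ in $\bar a$, with $m\geq0$. We show that
\begin{equation}\label{Rule}
\int\ud U\;w^m\,\uP=c_L\int_0^1\ud v\,\langle\uP\rangle_v,\qquad c_L=\frac{2^{1-L}}{(L+2)!},
\end{equation}
where $\langle\ \rangle_v$ is the sum over Wick pairings with
\begin{equation}
\langle a_\mu a_\nu\rangle_v=v\,\delta_{\mu\nu},\qquad
\langle a_\mu\bar a_\nu\rangle_v=\langle\bar a_\mu\bar a_\nu\rangle_v=\delta_{\mu\nu}.
\end{equation}
In other words, a pairing with $k$ lines of type $aa$ has weight $c_L/(k+1)$. These moments can also be
extracted from the $SU(3)$ one-link integral of \cite{ESS}. The following proof is self-contained.

Take first $m=0$. The distribution of $A$ is invariant under left and right multiplication by $U(2)$. Its
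singular values are $1$ and $|w|$, and $|w|^2$ has density $2(1-|w|^2)$. Multiply $A$ by $\sqrt{x_1}$, where
$x_1$ is an independent variable with density $x_1^2e^{-x_1/2}/16$. This multiplies the mean of $\uP$ by
$1/c_L$. The squared singular values $x_1>x_2$ of the new matrix have density proportional to
$(x_1-x_2)e^{-x_1/2}$. The flat measure on complex $2\times2$ matrices carries the Jacobian $(x_1-x_2)^2$.
With respect to it, the new matrix therefore has density proportional to
\begin{equation}\label{Density}
e^{-x_1/2}/(x_1-x_2).
\end{equation}

Now let $a$ be Gaussian, with $\langle a_\mu\bar a_\nu\rangle=\delta_{\mu\nu}$ and
$\langle a_\mu a_\nu\rangle=\lambda\delta_{\mu\nu}$, and average $\lambda$ uniformly over the unit disc. With
$|\lambda|=\tanh(\omega/2)$, the resulting density is proportional to
\begin{equation}
\int\frac{\ud^2\lambda}{(1-|\lambda|^2)^2}\,
e^{-\frac{\bar a\cdot a-{\rm Re}(\lambda^*a\cdot a)}{1-|\lambda|^2}}
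\propto e^{-\bar a\cdot a/2}\int\ud\cosh\omega\,\ud\phi\;
e^{-(\bar a\cdot a\cosh\omega-|a\cdot a|\sinh\omega\cos\phi)/2}.
\end{equation}
Here $\bar a\cdot a=(x_1+x_2)/2$ and $|a\cdot a|=\sqrt{x_1x_2}$. The measure is Lorentz invariant, and a boost
turns the last exponent into $-(x_1-x_2)\cosh\omega/4$. The integral gives (\ref{Density}) again, so the two
distributions coincide. In the Gaussian one, a pairing with $k$ lines $aa$ also has $k$ lines $\bar a\bar a$. Its
weight is the mean of $|\lambda|^{2k}$, which is $1/(k+1)$.

For $m\geq1$ we use induction and apply the rule for $m-1$ to $(\bar a\cdot\bar a)\uP$. Fix a pairing of $\uP$.
It has $L$ lines, of which $k\geq m$ are of type $aa$. The factor $\bar a\cdot\bar a$ either closes on itself,
giving 4, or is inserted in one of the lines in two ways. Insertion in an $aa$ line lowers $k$ by one, and the
other insertions leave $k$ unchanged. The total weight is
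\begin{equation}
c_{L+1}\left[\frac{4+2(L-k)}{k+1}+\frac{2k}{k}\right]=\frac{2(L+3)\,c_{L+1}}{k+1}=\frac{c_L}{k+1},
\end{equation}
which proves (\ref{Rule}).

\subsection{Any number of pairs}

The product of pair factors in (\ref{I}) is the coefficient of $\epsilon_1\cdots\epsilon_n$ in
$\exp(\bar aSa)$, with $S=\sum_i\epsilon_iN_i$. In a Gaussian average this exponential only shifts the inverse
covariance. It gives an overall factor $Z$ and changes the contractions to
$\langle aa\rangle=vH$, $\langle\bar a\bar a\rangle=H$, $\langle a\bar a\rangle=C$, where
\begin{equation}\label{HCZ}
H=[(1-S)^2-vS^2]^{-1},\qquad C=[1-(1-v)S]\,H,\qquad Z=(\det H)^{1/2}.
\end{equation}
These $4\times4$ matrices are block diagonal. Let $H_0$ and $C_0$ be their $00$ entries, and set
\begin{equation}
Y=vH_0Z,\qquad \Xi=vH_0\,(H_0-\ue\cdot H\ue).
\end{equation}
Put $\ell=4$ for spin $1/2$, $\ell=5$ for spin $3/2$, and $\zeta=n+\ell$. The terms $w\,\ue\cdot\uf$ and
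$(\bar a_0-i\bar a_e)^2\ue\cdot\uf$ in (\ref{Gp}), (\ref{GD}) and (\ref{GT}) lead to $L=\zeta-3$. All other terms lead to $L=\zeta-2$.
Using $c_{\zeta-3}=2\zeta c_{\zeta-2}$ and contracting the remaining factors of $a$ and $\bar a$, we obtain
\begin{equation}\label{Master}
\left\{\begin{matrix}I\\ I_q(\uf)\end{matrix}\right\}
=\frac{2^{3-\zeta}}{\zeta!}\,
\frac{\partial^n}{\partial\epsilon_1\cdots\partial\epsilon_n}\int_0^1\ud v
\left\{\begin{matrix}\uF(S)\\ \ue\cdot\uF_q(S,\zeta)\,\uf\end{matrix}\right\}\bigg|_{\epsilon=0}.
\end{equation}
For the proton,
\begin{equation}\label{Fp}
\begin{aligned}
\uF&=3YC_0, &\uF_u&=\tfrac15Y(4\zeta+3C+H),\\
\uF_d&=\tfrac15Y(-3\zeta+4C+3H),\qquad &\uF_s&=\tfrac15Y(-\zeta+8C-4H).
\end{aligned}
\end{equation}
For the $\Delta^{++}$,
\begin{equation}\label{FD}
\begin{gathered}
\uF=3ZC_0(2C_0^2+3\Xi),\qquad \uF_u=\tfrac32Z(2C_0^2+\Xi)(\zeta+C),\\
\uF_d=\uF_s=\tfrac34Z(2C_0^2+\Xi)(5C-\zeta).
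\end{gathered}
\end{equation}
For the $\Theta^+$, with $\tr H$ the four-dimensional trace,
\begin{equation}\label{FT}
\begin{gathered}
\uF=3Y(3vH_0-2C_0),\qquad \uF_u=\uF_d=\tfrac32Y(3vH-2C)-\tfrac12\uF_s,\\
\uF_s=Y\left[(6v+1)H-6C+\zeta-\tfrac34v\,(\tr H+2H_0)\right].
\end{gathered}
\end{equation}

\section{Scalar overlap integrals}\label{S6}

For a function $g$ of the momentum of the struck quark, define
\begin{equation}
\Phi[g](\uq)=\int\prod_{i=1}^3\frac{\ud z_i\,\ud^2\up_{i\perp}}{(2\pi)^2}\,\rho(\up_i)\;
\delta\Big(\frac{q_z}{\uM}+\sum_iz_i-1\Big)(2\pi)^2\delta^{(2)}\Big(\uq_\perp+\sum_i\up_{i\perp}\Big)\,g(\up_3).
\end{equation}
The distributions of \cite{Tensor,SevenQ} are $\Phi^V=\Phi[1]$, $\Phi^A=\Phi[\cos\theta]$ and
$\Phi^T=\Phi[\cos^2\frac\theta2]=(\Phi^V+\Phi^A)/2$.

\subsection{Sum over all sectors}

The exponential in (\ref{State}) supplies $1/n!$ in the bra and in the ket, and the pairs can be matched in $n!$
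ways. With $\uq=\uq_1+\dots+\uq_n$,
\begin{equation}\label{Sector}
\left\{\begin{matrix}\uN^{(2n+3)}\\ T_q^{(2n+3)}\end{matrix}\right\}
=288\,\frac{12^n}{n!}\int\ud\mu_1\cdots\ud\mu_n
\left\{\begin{matrix}\Phi^V(\uq)\,I\\ I_q\big(\Phi[\uf](\uq)\big)\end{matrix}\right\}.
\end{equation}
The constant 288 matches the convention $\uN^{(3)}(p)=9\Phi^V(0)$ of \cite{Tensor}.

Write $\Phi[g](\uq)=\int\ud^3\uX\,e^{i\uq\cdot\uX}\phi[g](\uX)$. Up to a phase and a constant, $\phi[g]$ is the product of the Fourier
transforms of $\rho$, $\rho$ and $\rho g$. For a bound level $\rho$ is bounded and integrable, so these transforms
are bounded and square integrable when $g$ is bounded. Hence $\phi[g]$ is integrable and $\Phi[g]$ is bounded. Every factor in
the integrand of $I$ has modulus at most one, and only three lines can be struck. Therefore
\begin{equation}
\tfrac13\big|T_q^{(2n+3)}\big|\leq\uN^{(2n+3)}\leq288\,\sup\Phi^V\;\frac{(12\kappa)^n}{n!},
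\end{equation}
and the Fock series converges absolutely.

At fixed $\uX$ the pair integrals factorize. They combine into the single matrix
\begin{equation}
\mathcal S(\uX)=6\int\ud\mu\;e^{i\uq\cdot\uX}N,\qquad \|\mathcal S\|\leq6\kappa .
\end{equation}
By (\ref{Master}), the $n$-pair term is the part of degree $n$ of $\uF(\mathcal S)$, multiplied by
$2^{3-\ell}/(n+\ell)!$. We use $1/(n+\ell)!=\oint\frac{\ud\zeta}{2\pi i}e^\zeta\zeta^{-n-\ell-1}$. One extra
power of $\zeta$ under this integral produces the factor $n+\ell$ required in $\uF_q$. The sum over all sectors is
\begin{equation}\label{Sum}
\boxed{\left\{\begin{matrix}\uN\\ T_q\end{matrix}\right\}
=288\cdot2^{3-\ell}\int\ud^3\uX\oint\frac{\ud\zeta}{2\pi i}\frac{e^\zeta}{\zeta^{\ell+1}}\int_0^1\ud v
\left\{\begin{matrix}\uF(\mathcal S/\zeta)\;\phi[1]\\ \ue\cdot\uF_q(\mathcal S/\zeta,\zeta)\;\phi[\uf]\end{matrix}\right\}}
\end{equation}
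The contour is a circle of radius larger than $12\kappa$. On it $\|\mathcal S/\zeta\|<1/2$, so the Taylor series of
(\ref{HCZ}) converge uniformly and the sum may be taken under the integrals. Replacing $\uf$ by
$\uf\,\delta(x-z_3)$ gives the transversity distribution $h_1^q(x)$.

\subsection{$5Q$ and $7Q$ scalar integrals}

For one pair, $K^I_{\pi\pi}$, $K^I_{33}$ and $K^I_{\sigma\sigma}$ ($I=V,A,T$) are the integrals of $\Phi^I$ with
$\ud\mu_\pi$, $n_z^2\ud\mu_\pi$ and $\ud\mu_\sigma$. The recoil term adds two integrals,
\begin{equation}
K^R_1=\int\ud\mu_\pi\,\Phi\left[\sin\tfrac\theta2\cos\tfrac\theta2\;n_z\,\un\cdot\hat\up_\perp\right],\qquad
K^R_2=\int\ud\mu_\pi\,\Phi\left[\sin^2\tfrac\theta2\left((\un\cdot\hat\up_\perp)^2-\tfrac12\un_\perp^2\right)\right].
\end{equation}
The measure is positive, so the Cauchy-Schwarz inequality bounds them by known integrals:
\begin{equation}\label{Bound}
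|K^R_1|\leq\sqrt{\varepsilon K^T_{33}},\qquad|K^R_2|\leq\frac\varepsilon2,\qquad
\varepsilon=\int\ud\mu_\pi\,\un_\perp^2\Phi[\sin^2\tfrac\theta2]=K^V_{\pi\pi}-K^V_{33}-K^T_{\pi\pi}+K^T_{33}.
\end{equation}

For two pairs we use the eight integrals of \cite{SevenQ}. Let $c=\un\cdot\un'$. The labels $\pi\pi\pi\pi$,
$\pi\pi\pi\pi2$, $\pi\pi33$, $3333$, $\pi3\pi3$ denote $\int\ud\mu_\pi\ud\mu'_\pi\,\Phi^I(\uq+\uq')$ with the weights
$1$, $c^2$, $n_z^2$, $n_z^2n_z'^2$, $c\,n_zn'_z$. The labels $\sigma\sigma\pi\pi$ and $\sigma\sigma33$ refer to one
scalar and one pseudoscalar pair, with weights $1$ and $n_z^2$. The label $\sigma\sigma\sigma\sigma$ refers to two scalar pairs.

\section{Results}\label{S7}

\subsection{Combinatoric results}

Denote by $[\uF]_n$ the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\int_0^1\ud v\,\uF$. For $n=0,1,2$ it enters
(\ref{Sector}) with the prefactor $6,\frac{36}5,\frac{18}5$ for spin $1/2$, and $\frac35,\frac35,\frac9{35}$ for spin $3/2$. We expand
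\begin{equation}
\begin{gathered}
H=1+2S+(3+v)S^2+\dots,\qquad C=1+(1+v)S+(1+3v)S^2+\dots,\\
\ln Z=\tr S+\tfrac12(1+v)\,\tr S^2+\dots
\end{gathered}
\end{equation}
For $n=0$ this gives the $SU(6)$ charges times $\Phi^T(0)/\Phi^V(0)$, and no $3Q$ component in the $\Theta^+$.

\paragraph{One pair.} Let $t=\tr N$, which is 4 for a scalar pair and 0 for a pseudoscalar one, and let
$\eta=1-\ue\cdot r\ue$. Then
\begin{equation}
\begin{array}{c|cccc}
&[\uF]_1&[\uF_u]_1&[\uF_d]_1&[\uF_s]_1\\\hline
p\rule{0pt}{3ex}&\frac{11+3t}2&\frac{12}5(t+2)+\frac7{10}r&-\frac45(t+2)+\frac{19}{15}r&-\frac{t+2}{10}+\frac8{15}r\\[1ex]
\Delta^{++}&6t+27+9\eta&\frac{21}2(2t+6+\eta)+\frac92r&-\frac34(2t+6+\eta)+\frac{45}4r&[\uF_d]_1\\[1ex]
\Theta^+&1&\frac12r&\frac12r&0
\end{array}
\end{equation}
Keep only the first term of (\ref{f}), and average over the azimuth with $n_x^2\to(1-n_z^2)/2$. For example,
\begin{equation}
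T_u^{(5)}(p)=\tfrac{18}{25}\left(48K^T_{\pi\pi}-7K^T_{33}+151K^T_{\sigma\sigma}\right).
\end{equation}
In the same way, and with (\ref{Theta}), one recovers every $5Q$ norm and charge combination that was found by computer algebra in
\cite{Tensor}.

The other terms of (\ref{f}) contribute $-K_1^R-K_2^R$ to the integral of $n_x\,\un\cdot\uf$, $-K_1^R$ to that of
$n_xn_zf_z$, and $-K_2^R/2$ to that of $n_x^2f_x$. The $5Q$ expressions of \cite{Tensor} must thus be supplemented by
\begin{equation}\label{Recoil}
\begin{aligned}
T^R_{u,d,s}(p)&=-\tfrac{12}{25}\,(21,38,16)\,(K^R_1+K^R_2),\qquad&
T^R_{u,d}(\Theta^+)&=-\tfrac{36}5(K^R_1+K^R_2),\\
T^R_{u,3/2}&=\tfrac95(11K^R_1-3K^R_2),&T^R_{u,1/2}&=-\tfrac35(17K^R_1-4K^R_2),\\
T^R_{d,3/2}&=-\tfrac9{10}(17K^R_1+15K^R_2),&T^R_{d,1/2}&=-\tfrac3{10}(13K^R_1+16K^R_2).
\end{aligned}
\end{equation}

\paragraph{Two pairs.} Let $\nu=\tr NN'$, which is $4c^2$, $0$, $4$ for the pair types $\pi\pi$, $\sigma\pi$, $\sigma\sigma$. Define
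\begin{equation}
\begin{gathered}
r_1=(t'+2)r+(t+2)r',\qquad r_2=rr'+r'r,\qquad \eta_2=2-\ue\cdot r_2\ue,\\
y_8=\tfrac12tt'+t+t'+\tfrac{11}3+\tfrac56\nu,\\
y_{10}=2tt'+3\nu+6(t+t')+\tfrac{88}3+(t+2)\eta'+(t'+2)\eta+\tfrac{11}6\eta_2,\\
r_3=\left(3t'+\tfrac{28}3+\tfrac53\eta'\right)r+\left(3t+\tfrac{28}3+\tfrac53\eta\right)r'+5r_2 .
\end{gathered}
\end{equation}
The second-order coefficients are
\begin{align}
p:\quad&[\uF]_2=3y_8+\tfrac52(t+t')+19,\qquad[\uF_u]_2=\tfrac{28}5y_8+\tfrac7{10}r_1+\tfrac{19}{15}r_2,\nonumber\\
&[\uF_d]_2=-\tfrac{11}5y_8+\tfrac{19}{15}r_1+\tfrac{23}{10}r_2,\qquad
[\uF_s]_2=-\tfrac25y_8+\tfrac8{15}r_1+\tfrac{14}{15}r_2;\\[1ex]
\Delta^{++}:\quad&[\uF]_2=6tt'+9\nu+27(t+t')+174+(9t+33)\eta'+(9t'+33)\eta+\tfrac{33}2\eta_2,\nonumber\\
&[\uF_u]_2=\tfrac32(8y_{10}+r_3),\qquad[\uF_d]_2=\tfrac34(5r_3-2y_{10});\\[1ex]
\Theta^+:\quad&[\uF]_2=9+t+t'+\tfrac14\nu,\qquad[\uF_u]_2=\tfrac5{24}(\nu+2)+\tfrac12r_1+\tfrac{23}{24}r_2,\nonumber\\
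&[\uF_s]_2=-\tfrac16(\nu+2)+\tfrac13r_2 .\label{ThetaS}
\end{align}
The azimuthal averages are $n_xn'_x\to\frac12\un_\perp\cdot\un'_\perp$ and
$n_x^2n_x'^2\to\frac18[\un_\perp^2\un_\perp'^2+2(\un_\perp\cdot\un'_\perp)^2]$, where $\un_\perp\cdot\un'_\perp=c-n_zn'_z$.
Counting the mixed type $\sigma\pi$ twice, we obtain Table \ref{Coef}.

\begin{table}[h]
\centering
\caption{\small The $7Q$ sector without the recoil term. Each quantity is the prefactor times the listed combination
of the $K^V$ (norms) or $K^T$ (charges).}\label{Coef}
\medskip\small
\begin{tabular}{l|r|rrrrrrrr}
\hline\hline
&prefactor&$\pi\pi\pi\pi$&$\pi\pi\pi\pi2$&$\pi\pi33$&$3333$&$\pi3\pi3$&$\sigma\sigma\pi\pi$&$\sigma\sigma33$&$\sigma\sigma\sigma\sigma$\\\hline
$\uN(p)$&$36/5$&15&5&0&0&0&52&0&54\\
$T_u(p)$&$12/25$&135&178&17&0&$-38$&665&$-101$&1048\\
$T_d(p)$&$-12/25$&95&$-14$&$-31$&0&69&215&183&231\\
$T_s(p)$&$-12/25$&25&$-18$&$-12$&0&28&30&76&7\\\hline
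$\uN_{3/2}$&$18/35$&153&18&0&0&$-66$&486&$-204$&261\\
$\uN_{1/2}$&$18/35$&153&$-26$&0&0&66&350&204&261\\
$T_{u,3/2}$&$9/35$&433&174&72&30&$-226$&1782&$-568$&1535\\
$T_{u,1/2}$&$3/35$&518&$-12$&$-168$&$-45$&362&1308&854&1535\\
$T_{d,3/2}$&$-9/70$&187&$-114$&60&$-150$&206&246&404&$-31$\\
$T_{d,1/2}$&$-3/70$&182&$-108$&0&225&38&180&602&$-31$\\\hline
$\uN(\Theta^+)$&$18/5$&9&1&0&0&0&26&0&18\\
$T_u(\Theta^+)$&$3/5$&$-9$&28&11&0&$-23$&17&$-59$&55\\
$T_s(\Theta^+)$&$-6/5$&3&$-2$&$-4$&0&4&2&4&1\\
\hline\hline
\end{tabular}
\end{table}

The two-pair results pass three checks.
\begin{enumerate}
\item If $\un=\un'=\uf=\ue$, the pairs carry no angular momentum along $\ue$. The flavor sum must then equal twice the
baryon spin times the norm. This holds for all three baryons and all three pair types.
\item For isotropic pairs one has $3K_{\pi\pi33}=K_{\pi\pi\pi\pi}$, $3K_{\pi3\pi3}=K_{\pi\pi\pi\pi2}$,
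$15K_{3333}=K_{\pi\pi\pi\pi}+2K_{\pi\pi\pi\pi2}$ and $3K_{\sigma\sigma33}=K_{\sigma\sigma\pi\pi}$. Table \ref{Coef} then gives
$\uN_{3/2}=\uN_{1/2}$ and $T_{q,3/2}=3T_{q,1/2}$.
\item For $n$ scalar pairs the proton norm can be integrated without (\ref{Rule}). It is the mean of
$|w|^2(1+|w|^2)^{n+1}/2^{n+4}$. For $n=2$ this gives $I=3/160=108\,c_4$, as found above.
\end{enumerate}

\subsection{Numerical results}

We have computed no new overlap integrals; the numbers below follow by substitution. For $M=345$ MeV,
$M_{\rm PV}=556.8$ MeV, $\uM=1207$ MeV and $\Phi^V(0)=1$, Ref.~\cite{Tensor} gives $\Phi^T(0)=0.9306$ and
\begin{equation}
K^V_{\pi\pi,33,\sigma\sigma}=(0.0365,\ 0.0197,\ 0.0140),\qquad K^T_{\pi\pi,33,\sigma\sigma}=(0.0333,\ 0.0180,\ 0.0126).
\end{equation}
The $7Q$ tensor integrals are $K^T=(K^V+K^A)/2$. In the column order of Table \ref{Coef}, the values of \cite{SevenQ} are
\begin{equation}\label{K7}
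10^5K^V=(82,26,39,19,17,27,12,9),\qquad10^5K^A=(66,21,31,15,13,21,10,7).
\end{equation}
We quote (\ref{K7}) from memory and could not check it against the printed article. No formula above depends on these values, and a common
20\% change in them would move the proton charges $\delta q$ by less than $0.002$.

For the proton we find $\uN^{(3,5,7)}=(9,\ 2.605,\ 0.234)$ and $T^{(7)}_{u,d,s}=(0.180,\ -0.075,\ -0.015)$. The resulting charges are
in Table \ref{Num}.

\begin{table}[h]
\centering
\caption{\small Tensor charges at $Q_0^2=0.36$ GeV$^2$, without the recoil term. Here
$g_T^{(3)}=\delta u-\delta d$ and $g_T^{(0)}=\delta u+\delta d+\delta s$.}\label{Num}
\medskip
\begin{tabular}{ll|rrr|rr}
\hline\hline
&highest sector&$\delta u$&$\delta d$&$\delta s$&$g_T^{(3)}$&$g_T^{(0)}$\rule{0pt}{3ex}\\\hline
$p$&$5Q$ \cite{Tensor}&1.172&$-0.315$&$-0.011$&1.487&0.846\\
&$7Q$&1.164&$-0.316$&$-0.012$&1.479&0.837\\\hline
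$\Delta^{++}_{3/2}$&$5Q$ \cite{Tensor}&2.624&$-0.046$&$-0.046$&2.670&2.532\\
&$5Q$, with (\ref{DeltaDef})&2.581&$-0.045$&$-0.045$&2.626&2.491\\
&$7Q$&2.555&$-0.050$&$-0.050$&2.605&2.455\\\hline
$\Delta^{++}_{1/2}$&$5Q$ \cite{Tensor}&0.863&$-0.016$&$-0.016$&0.879&0.831\\
&$7Q$&0.855&$-0.018$&$-0.018$&0.873&0.819\\\hline
$\Theta^+$&$5Q$ \cite{Tensor}&$-0.053$&$-0.053$&0&0&$-0.107$\\
&$7Q$&$-0.043$&$-0.043$&$-0.006$&0&$-0.091$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Discussion}

The $7Q$ sector carries 2.0\% of the proton norm and 14\% of the $\Theta^+$ norm. The fractions we recall from
\cite{SevenQ}, about 7.5\% and 39\%, correspond to multiplying our $\uN^{(7)}$ by $(2!)^2$. Our factor is fixed by the
exponential in (\ref{State}).

For the proton, successive values of $n!\,\uN^{(2n+3)}$ have the ratios 0.29 and 0.18. If later ratios stay below 0.18,
all sectors beyond $7Q$ together carry less than 0.13\% of the norm. This figure is an extrapolation, whereas the
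convergence itself is proved.

The value 2.624 for $\Delta^{++}_{3/2}$ in \cite{Tensor} equals $T_{u,3/2}/\uN_{3/2}$. That amplitude connects the helicities
$3/2$ and $1/2$, so both norms must enter, as in (\ref{DeltaDef}). The ratio $\delta u_{3/2}/\delta u_{1/2}$ then changes from 3.04 to
2.99. Rotational invariance requires 3.

In (\ref{Bound}) one has $\varepsilon\approx0.0015$, so $|K^R_1|+|K^R_2|\lesssim0.006$. The terms (\ref{Recoil}) can shift the proton
charges $\delta u$, $\delta d$, $\delta s$ by at most about $0.005$, $0.009$, $0.004$. They may therefore compete with the $7Q$ correction, but they cannot
change the sign of $\delta s$. For $\delta u$ in the $\Theta^+$ the bound is $0.10$, so the sign of that small charge is not established.

Ref.~\cite{Tensor} anticipated that the $\Theta^+$ acquires a strange tensor charge in the $7Q$ sector. Its sign can be fixed with the
recoil term included. By (\ref{ThetaS}), $[\uF_s]_2=-k_0+k_1\mathbf m\mathbf m^T$ for a unit vector $\mathbf m$. The coefficients
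$(k_0,k_1)$ are $(1-\frac23c^2,\frac43(1-c^2))$ for $\pi\pi$, $(1,\frac43)$ for $\sigma\pi$ and $(\frac13,0)$ for $\sigma\sigma$. In all
cases $0\leq k_1\leq\frac43k_0$. Write $\uf=O\hat{\mathbf x}$, with $O$ the rotation of Section \ref{S4}. The azimuthal average of
$m_x\,\mathbf m\cdot\uf$ is then $\frac12\mathbf m\cdot O\mathbf m_\perp\leq\frac12$. Each configuration thus contributes at most
$-k_0(\cos^2\frac\theta2-\frac23)$. The mean of $\cos^2\frac\theta2$ is $K^T/K^V\approx0.9$, so $T_s^{(7)}(\Theta^+)$ is negative.

The instant form of the model gives $\delta u=1.08$, $\delta d=-0.32$, $\delta s=-0.01$ \cite{Ledwig}, and more recently
$\delta u+\delta d=0.81$ \cite{Ghim}. For a comparison with QCD we use the ratio $(\delta u+\delta d)/(\delta u-\delta d)$, in which the
evolution factor cancels. Table \ref{Num} gives 0.573. The lattice values $0.556(16)(5)$ and $0.951(21)(5)$ \cite{ETMC} give
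$0.58(2)$ if correlations are ignored.

\section{Conclusion}

We have removed the Fock truncation from the tensor charges of the light-cone $\chi$QSM. The rule (\ref{Rule}) turns the $SU(3)$ projection into a
Gaussian average. Every sector of the three multiplets then follows from algebraic functions of one $4\times4$ matrix, and the
sum over sectors is (\ref{Sum}). This yields the $7Q$ tensor charges, the $7Q$ decuplet norms and the leading strange tensor charge of the
$\Theta^+$. It also amends the $5Q$ results, through the recoil term and the normalization of the $\Delta^{++}_{3/2}$ charge.

These are results within the model, and they do not compete with the lattice as a determination of the QCD values. Exchange diagrams and
$SU(3)$ breaking are left out, as in \cite{Tensor}. The all-order result is analytic: our numerical values stop at $7Q$, and the
recoil integrals remain to be evaluated.

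\end{document}
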